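# The $s$-weak order of a finite Coxeter group: combinatorics and lattice structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceballos and Pons defined the $s$-weak order, a version of the weak order on permutations in which inversions carry multiplicities, and proved that it is a semidistributive and congruence uniform lattice. We extend this theorem to all finite Coxeter groups. Given a flag of standard parabolic subgroups and a positive multiplicity for each step, we define certain multisets of roots called $s$-inversion sets. For the standard flag of the symmetric group, they are the tree-inversion sets of Ceballos and Pons. In general they do not form a lattice, but we prove that their Dedekind–MacNeille completion is always self-dual, semidistributive and congruence uniform.

We describe the elements, meets, joins, canonical join representations and congruences of this lattice. Its quotients include $s$-Cambrian lattices, which are trim and generalize the $s$-Tamari lattice.

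## Introduction

The weak order compares permutations by inclusion of their inversion sets. It is a lattice, it can be built from a point by doubling intervals (it is *congruence uniform*), and the Tamari lattice is one of its quotients. These facts have been extended in two directions.

The first replaces the symmetric group by a finite Coxeter group $W$. Caspard, Le Conte de Poly-Barbut and Morvan [CLM04] proved that the weak order on $W$ is congruence uniform, and Reading's Cambrian lattices [Rea07b] take the place of the Tamari lattice.

The second gives multiplicities to the inversions. Following work of Pons [Pon15], Ceballos and Pons introduced the $s$-weak order. They proved that it is a semidistributive and congruence uniform lattice [CP24, Theorems 1.21 and 1.40], and that the $s$-Tamari lattice is a quotient of it when $s$ has no zeros [CP24, Theorem 2.20].

The second direction has been developed considerably. Lacina [Lac22] determined the topology of the intervals, and a geometric realization through flow polytopes was found in [GMPTY23]. Philippe and Pilaud [PP24] described the canonical join representations and congruences of the $s$-weak order, and realized all its quotients. Von Bell and Ceballos [vBC25] proved congruence uniformity for all framing lattices, a family containing the $s$-weak orders without zeros; see also [BC26].

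None of these families contains the weak order of type $B_2$, because their polygons have at most six sides. The $m$-weak order of Stump, Thomas and Williams [STW15] exists for every $W$, but it is a different object: for $\mathfrak S_3$ and $m=2$ it has $19$ elements, while the $s$-weak order has $15$. Ceballos and Pons end [CP23] with hints towards other Coxeter groups, and we know of no general construction. We therefore ask: **is there a congruence uniform lattice that generalizes both the $s$-weak order and the weak order of a finite Coxeter group?**

We give a positive answer, with a proof that is uniform in $W$. The data are a flag of standard parabolic subgroups and a sequence $s$ of positive integers. We define the *$s$-weak order* $\operatorname{Weak}(W,s)$ as the smallest lattice containing the poset of *$s$-inversion sets*. It is the weak order on $W$ when $s=(1,\dots,1)$, and it is the lattice of Ceballos and Pons for the standard flag of the symmetric group (Proposition 1.2).

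We describe its elements, meets and joins by arrays of elements of $W$ (Theorem 1.9). Our main result is that it is self-dual, semidistributive and congruence uniform (Theorem 1.14). We also determine its congruences (Proposition 1.16) and canonical join representations (Theorem 1.20), which extends [PP24, Theorem B] to all finite Coxeter groups for positive $s$. Finally, every quotient of the weak order has an $s$-analogue (Theorem 2.1). In particular we obtain trim *$s$-Cambrian lattices* (Theorem 2.4).

Two features of type $A$ do not extend. The lattice need not be polygonal (Example 1.18), so it need not be a framing lattice, and the polygon method of [CLM04, CP24] cannot apply. The natural copy of the $s$-Cambrian lattice need not be a sublattice (Example 2.5). We treat zero entries of $s$ only in type $A$ (Remark 1.17), and we make no claim about geometric realizations.

Several ideas come from earlier work. Our arrays extend the chains of permutations of [Pon15]. Our indexing of join-irreducibles and our forcing rule are modelled on the $s$-arcs and subarcs of [PP24], and we handle semidistributive lattices in the spirit of Reading, Speyer and Thomas [RST21]. Dedekind–MacNeille completions were used by Santocanale and Wehrung [SW14] for other congruence uniform extensions of the weak order, and by Kallipoliti and Mühle [KM15] for the $m$-Tamari lattice.

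## 1. The $s$-weak order of a Coxeter group

Let $(W,S)$ be a finite Coxeter system with positive roots $\Phi^+$ and longest element $w_0$. The inversion set of $w$ is $\operatorname{inv}(w)=\Phi^+\cap w(-\Phi^+)$. The weak order is the lattice in which $v\le w$ means $\operatorname{inv}(v)\subseteq\operatorname{inv}(w)$.

Throughout, we fix a *flag* $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_n=S$ and positive integers $s=(s(1),\dots,s(n))$. Let $W_i$ be the subgroup generated by $S_i$, with positive roots $\Phi_i^+$ and longest element $\omega_i$. The *level* $\lambda(\beta)$ of a positive root is the least $i$ with $\beta\in\Phi_i^+$. We use two standard facts [BB05, Rea04].

- The subgroup $W_i$ consists of the $w$ with $\operatorname{inv}(w)\subseteq\Phi_i^+$. For such $w$, we have $\operatorname{inv}(w\omega_i)=\Phi_i^+\setminus\operatorname{inv}(w)$.
- There is a lattice homomorphism $\pi_i:W\to W_i$ with $\operatorname{inv}(\pi_i(w))=\operatorname{inv}(w)\cap\Phi_i^+$.

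### 1.1. $s$-inversion sets

**Definition 1.1.** A *threshold* is a sequence of integers $t$ with $1\le t(i)\le s(i)$ for $1\le i\le n$. An *$s$-inversion set* is a function $I:\Phi^+\to\mathbb N$ with $I(\beta)\le s(\lambda(\beta))$ such that, for every threshold $t$, the set
$$I_t=\{\beta\in\Phi^+ : I(\beta)\ge t(\lambda(\beta))\}$$
is the inversion set of an element of $W$. We order $s$-inversion sets pointwise.

This is a root-theoretic form of the transitivity and planarity conditions of [CP24, Definition 1.5]. To see this, let $W=\mathfrak S_{n+1}$ and $\tau_i=(i\ \ i+1)$, and take the *standard flag* $S_i=\{\tau_1,\dots,\tau_i\}$. The positive roots are the pairs $(c,a)$ with $a<c$, and $(c,a)$ has level $c-1$.

**Proposition 1.2.** *For the standard flag of $\mathfrak S_{n+1}$, the $s$-inversion sets are the tree-inversion sets of Ceballos and Pons for the signature $(1,s(1),\dots,s(n))$.*

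*Proof.* A set $X$ of pairs is the inversion set of a permutation if and only if two conditions hold for all $a<b<c$. If $(b,a)\in X$, then $(c,b)\in X$ implies $(c,a)\in X$. If $(b,a)\notin X$, then $(c,a)\in X$ implies $(c,b)\in X$.

The entries $t(b-1)$ and $t(c-1)$ of a threshold vary independently. Hence all the sets $I_t$ satisfy these conditions if and only if
$$I(b,a)>0\ \Rightarrow\ I(c,a)\ge I(c,b),\qquad I(b,a)<s(b-1)\ \Rightarrow\ I(c,b)\ge I(c,a).$$
These are transitivity and planarity. ∎

The *Dedekind–MacNeille completion* of a finite poset $P$ is the smallest lattice containing $P$ as a subposet. A finite lattice containing $P$ is its completion if and only if all its join-irreducible and meet-irreducible elements lie in $P$ [DP02, Chapter 7].

**Definition 1.3.** The *$s$-weak order* $\operatorname{Weak}(W,s)$ is the Dedekind–MacNeille completion of the poset of $s$-inversion sets.

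The completion adds nothing when $s=(1,\dots,1)$. By [CP24, Theorem 1.21], it adds nothing in the situation of Proposition 1.2 either. It does add elements in type $B_3$ (Example 1.13).

### 1.2. $s$-arrays

We now build a concrete model for the completion. For $a\in W_{i-1}$, put $\widehat a=a\omega_{i-1}\omega_i$, the level $i$ being clear from the context. The inversions of $\widehat a$ are those of $a$ together with all roots of level $i$. Thus an element $w\in W_i$ satisfies $w\le\widehat a$ if and only if $\pi_{i-1}(w)\le a$.

**Definition 1.4.** Let $a,b\in W_{i-1}$. A *bridge of level $i$ over $(a,b)$* is a pair $d\le u$ in $W_i$ such that $\pi_{i-1}(d)=a$, $\pi_{i-1}(u)=b$, and
$$d=u\wedge\widehat a,\qquad u=d\vee b. \tag{1}$$

Condition (1) says that $d$ is the only element of $[d,u]$ projecting to $a$, and that $u$ is the only one projecting to $b$. It holds, for instance, when $d$ and $u$ have the same inversions of level $i$. If $a=b$, it means that $d=u$.

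**Definition 1.5.** Consider a family $x=(d_{i,r},u_{i,r})$ indexed by $1\le i\le n$ and $1\le r\le s(i)$. Write $x_i^-=d_{i,s(i)}$ and $x_i^+=u_{i,1}$, and put $x_0^\pm=e$. We call $x$ an *$s$-array* if

1. each $(d_{i,r},u_{i,r})$ is a bridge of level $i$ over $(x_{i-1}^-,x_{i-1}^+)$;
2. $d_{i,1}\ge\dots\ge d_{i,s(i)}$ for each $i$.

The elements $d_{i,r}(x)$ and $u_{i,r}(x)$ are the *lower* and *upper entries* of $x$.

By (1), the second condition is equivalent to $u_{i,1}\ge\dots\ge u_{i,s(i)}$. Iterating the first condition gives
$$\pi_l(d_{i,r}(x))=x_l^-,\qquad \pi_l(u_{i,r}(x))=x_l^+\qquad\text{for } l<i. \tag{2}$$

**Lemma 1.6.** *For $s$-arrays $x$ and $y$, we have $d_{i,r}(x)\le d_{i,r}(y)$ for all $i,r$ if and only if $u_{i,r}(x)\le u_{i,r}(y)$ for all $i,r$.*

*Proof.* Both implications follow by induction on $i$ from the formulas $u_{i,r}=d_{i,r}\vee x^+_{i-1}$ and $d_{i,r}=u_{i,r}\wedge\widehat{x^-_{i-1}}$. ∎

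When these conditions hold, we write $x\le y$. This is a partial order on $s$-arrays.

**Proposition 1.7.** *Write $r'=s(i)+1-r$. The formulas*
$$d_{i,r}(\overline x)=u_{i,r'}(x)\,\omega_i,\qquad u_{i,r}(\overline x)=d_{i,r'}(x)\,\omega_i$$
*define an order-reversing involution $x\mapsto\overline x$ on $s$-arrays.*

*Proof.* The map $w\mapsto w\omega_i$ reverses the order of $W_i$, and $\pi_{i-1}(w\omega_i)=\pi_{i-1}(w)\omega_{i-1}$. By the interval form of (1), a bridge $(d,u)$ over $(a,b)$ gives a bridge $(u\omega_i,d\omega_i)$ over $(b\omega_{i-1},a\omega_{i-1})$. Hence $\overline x$ is an $s$-array. The map is an involution, and it reverses the order by Lemma 1.6. ∎

**Proposition 1.8.** *For an $s$-inversion set $I$, the formulas*
$$\begin{aligned}\operatorname{inv}(d_{i,r})&=\{\beta:\lambda(\beta)<i,\ I(\beta)=s(\lambda(\beta))\}\cup\{\beta:\lambda(\beta)=i,\ I(\beta)\ge r\},\\ \operatorname{inv}(u_{i,r})&=\{\beta:\lambda(\beta)<i,\ I(\beta)>0\}\cup\{\beta:\lambda(\beta)=i,\ I(\beta)\ge r\}\end{aligned}$$
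*define an $s$-array $\varphi(I)$. The map $\varphi$ is an order embedding, and its image is stable under $x\mapsto\overline x$.*

*Proof.* Both sets have the form $I_t\cap\Phi_i^+$, so they are inversion sets of elements $d_{i,r}\le u_{i,r}$ of $W_i$. These elements have the required projections and the same inversions of level $i$, and they decrease with $r$. So $\varphi(I)$ is an $s$-array.

The map $\varphi$ preserves the order. It also reflects the order, because $I(\beta)$ is the number of indices $r$ with $\beta\in\operatorname{inv}(d_{\lambda(\beta),r})$.

Finally, put $\overline I(\beta)=s(\lambda(\beta))-I(\beta)$. Its threshold sets are the complements of those of $I$. So $\overline I$ is an $s$-inversion set, and the formulas give $\varphi(\overline I)=\overline{\varphi(I)}$. ∎

### 1.3. The $s$-weak order is the lattice of $s$-arrays

The next theorem identifies the completion and shows how to compute in it.

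**Theorem 1.9.** *The $s$-arrays form a lattice, in which*
$$d_{i,r}(x\wedge y)=d_{i,r}(x)\wedge d_{i,r}(y),\qquad u_{i,r}(x\vee y)=u_{i,r}(x)\vee u_{i,r}(y). \tag{3}$$
*The embedding $\varphi$ identifies this lattice with $\operatorname{Weak}(W,s)$.*

We prove the two assertions through two lemmas.

**Lemma 1.10.** *Any two $s$-arrays $x$ and $y$ have a meet and a join, and these satisfy (3).*

*Proof.* Put $d_{i,r}=d_{i,r}(x)\wedge d_{i,r}(y)$ and $a_i=x_i^-\wedge y_i^-$. Starting from $b_0=e$, define recursively $u_{i,r}=d_{i,r}\vee b_{i-1}$ and $b_i=u_{i,1}$. Then $a_i\le b_i$. By induction on $i$, we also have $u_{i,r}\le u_{i,r}(x)\wedge u_{i,r}(y)$.

Since $\pi_{i-1}$ is a homomorphism, $\pi_{i-1}(d_{i,r})=a_{i-1}$ and $\pi_{i-1}(u_{i,r})=a_{i-1}\vee b_{i-1}=b_{i-1}$. Moreover,
$$d_{i,r}\le u_{i,r}\wedge\widehat{a_{i-1}}\le u_{i,r}(x)\wedge\widehat{x^-_{i-1}}=d_{i,r}(x),$$
and the same holds for $y$. Hence $u_{i,r}\wedge\widehat{a_{i-1}}=d_{i,r}$.

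The family $(d_{i,r},u_{i,r})$ is therefore an $s$-array, and its lower entries show that it is the meet of $x$ and $y$. Proposition 1.7 gives the statement about joins. ∎

We next find the join-irreducible arrays. Let $j$ be a join-irreducible element of $W$ and let $j_*$ be the element it covers. Let $\beta_j$ be the unique root in $\operatorname{inv}(j)\setminus\operatorname{inv}(j_*)$. The *level* $\lambda(j)$ is the least $i$ with $j\in W_i$. For this $i$, put $j^\circ=\pi_{i-1}(j)$. Since $j^\circ<j$, we have $j^\circ\le j_*$, and so $\lambda(\beta_j)=\lambda(j)$.

For $1\le r\le s(i)$, define
$$I(\beta)=\begin{cases}s(\lambda(\beta))&\text{if }\beta\in\operatorname{inv}(j^\circ),\\ r&\text{if }\beta\in\operatorname{inv}(j)\setminus\operatorname{inv}(j^\circ),\\ 0&\text{otherwise.}\end{cases}$$
Let $I'$ be obtained from $I$ by lowering the value at $\beta_j$ to $r-1$. Every threshold set of $I$ or $I'$ is the inversion set of $j$, $j_*$ or $j^\circ$. So both are $s$-inversion sets, and we put $\langle j,r\rangle=\varphi(I)$ and $\langle j,r\rangle_*=\varphi(I')$.

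Proposition 1.8 gives $d_{i,r}(\langle j,r\rangle)=j$ and $d_{i,r}(\langle j,r\rangle_*)=j_*$, as well as
$$u_{l,q}(\langle j,r\rangle)=\begin{cases}j^\circ&\text{if } l=i\text{ and }q>r,\\ \pi_l(j)&\text{otherwise,}\end{cases} \tag{4}$$
$$u_{l,q}(\langle j,r\rangle_*)=\begin{cases}j_*&\text{if }(l,q)=(i,r),\text{ or if } r=1\text{ and }l>i,\\ u_{l,q}(\langle j,r\rangle)&\text{otherwise.}\end{cases} \tag{5}$$

**Lemma 1.11.** *Let $i=\lambda(j)$ and $1\le r\le s(i)$.*

1. *An $s$-array $x$ satisfies $\langle j,r\rangle\le x$ if and only if $j\le d_{i,r}(x)$.*
2. *The array $\langle j,r\rangle$ is join-irreducible and covers $\langle j,r\rangle_*$.*
3. *Every join-irreducible $s$-array is of this form, for a unique pair $(j,r)$.*

*Proof.* **Part 1.** The condition is necessary because $d_{i,r}(\langle j,r\rangle)=j$. Conversely, assume that $j\le d_{i,r}(x)$. We compare upper entries using (2) and (4).

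- If $l<i$, then $\pi_l(j)\le x_l^-\le u_{l,q}(x)$.
- If $l=i$ and $q\le r$, then $j\le d_{i,q}(x)\le u_{i,q}(x)$.
- If $l=i$ and $q>r$, then $j^\circ\le x^-_{i-1}\le u_{i,q}(x)$.
- If $l>i$, then $j\le x_i^+\le u_{l,q}(x)$.

**Part 2.** We have $\langle j,r\rangle_*<\langle j,r\rangle$. Let $x<\langle j,r\rangle$. We must show that $x\le\langle j,r\rangle_*$, and only the entries in the first case of (5) need checking.

By Part 1, $d_{i,r}(x)<j$, so $d_{i,r}(x)\le j_*$. Therefore
$$u_{i,r}(x)=d_{i,r}(x)\vee x^+_{i-1}\le j_*\vee j^\circ=j_*.$$
Now suppose that $r=1$ and $l>i$. Then $u_{l,q}(x)\le j$, so this entry lies in $W_i$. By (2) it equals $u_{i,1}(x)$, which is at most $j_*$.

**Part 3.** The arrays $\langle j,r\rangle$ are distinct by construction. Given an array $x$, let $y\le x$ be the join of those that lie below $x$. It suffices to prove that $y=x$.

Let $k$ be a join-irreducible of $W$ with $k\le d_{l,q}(x)$, and put $m=\lambda(k)\le l$. If $m=l$, Part 1 gives $\langle k,q\rangle\le y$, so $k\le d_{l,q}(y)$. If $m<l$, then $k\le x_m^-$ by (2). Part 1 then gives $\langle k,s(m)\rangle\le y$, so $k\le y_m^-\le d_{l,q}(y)$. Thus $d_{l,q}(x)\le d_{l,q}(y)$ for all $l$ and $q$. ∎

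*Proof of Theorem 1.9.* The first assertion is Lemma 1.10. By Lemma 1.11, the image of $\varphi$ contains all join-irreducible arrays. It is stable under $x\mapsto\overline x$, so it also contains all meet-irreducible arrays. This characterizes the completion. ∎

From now on, we identify the elements of $\operatorname{Weak}(W,s)$ with $s$-arrays.

**Example 1.12.** Let $W$ be dihedral of order $2h$, with $S_1=\{\tau\}$. The two fibers of $\pi_1$ are chains with $h$ elements, and the bridges over $(e,\tau)$ are $(e,\tau)$ and $(\tau w_0,w_0)$. Therefore
$$|\operatorname{Weak}(W,s)|=2\binom{s(2)+h-1}{h-1}+(s(1)-1)(s(2)+1).$$
For $h=3$ this is $(s(2)+1)(s(1)+s(2)+1)$, the count in [CP24].

**Example 1.13.** For $s=(1,2,1)$, an array is determined by its bridge $(d,u)$ of level $3$. The bridges that occur are those with $\pi_1(d)=\pi_1(u)$, and they are ordered componentwise.

Take $W$ of type $B_3$. We view roots as linear forms and elements of $W$ as chambers, so that the inversions of a chamber are the positive roots that are negative on it. Choose the fundamental chamber $0<\xi_1<\xi_2<\xi_3$ and the flag $B_1\subset B_2\subset B_3$. Consider the chambers
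$$d:\ \xi_2>\xi_1>-\xi_3>0,\qquad u:\ \xi_1>-\xi_3>-\xi_2>0.$$
Passing from $d$ to $u$ adds the inversions $\xi_2-\xi_1$ and $\xi_2$, of level $2$, and $\xi_3+\xi_2$, of level $3$. The last root defines a wall of neither $d$ nor $u$, so $(d,u)$ is a bridge.

Its two ends have different inversions of level $3$, so this array is not in the image of $\varphi$. By Theorem 1.9, the $s$-inversion sets do not form a lattice here.

### 1.4. The $s$-weak order is semidistributive and congruence uniform

A lattice is *meet-semidistributive* if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$. It is *semidistributive* if the dual law holds too. A finite lattice is *congruence uniform* if it arises from the one-element lattice by successive doublings of intervals. This property implies semidistributivity, and it passes to sublattices, quotients and finite products [Day79]. The weak order on $W$ is congruence uniform [CLM04].

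**Theorem 1.14.** *For every finite Coxeter group $W$, every flag and every sequence $s$ of positive integers, the lattice $\operatorname{Weak}(W,s)$ is self-dual, semidistributive and congruence uniform.*

We use two facts about a finite lattice $L$; see [FJN95, Chapter II] and [RST21].

**(F1)** The lattice $L$ is meet-semidistributive if and only if, for each join-irreducible $j$, the set $\{x: x\ge j_*,\ x\not\ge j\}$ has a greatest element $\kappa(j)$. If $L$ is semidistributive, then $\kappa$ is a bijection onto the meet-irreducibles, whose inverse is given by the dual construction. The unique upper cover $\kappa(j)^*$ of $\kappa(j)$ lies above $j$.

For join-irreducibles $j,k$ of a semidistributive lattice, write
$$k\searrow j\quad\text{if } k\not\le\kappa(j)\text{ and }k_*\le\kappa(j),\qquad\quad k\nearrow j\quad\text{if } j\not\le\kappa(k)\text{ and }j\le\kappa(k)^*.$$
In either case we say that $k$ *forces* $j$. A congruence *contracts* $j$ if it identifies $j$ with $j_*$.

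**(F2)** Let $L$ be semidistributive. A congruence of $L$ is determined by its set $U$ of uncontracted join-irreducibles. The sets that occur are those for which $k\in U$ whenever $k$ forces an element of $U$. The lattice is congruence uniform if and only if forcing has no cycles other than loops.

In [FJN95], (F2) is phrased with the relation $j\,D\,k$, which holds when $j\ne k$ and some $x$ satisfies $j\le k\vee x$ and $j\not\le k_*\vee x$. Enlarging $k_*\vee x$ to a maximal element not above $j$ shows that, for $j\neq k$, this is equivalent to $k\searrow l\nearrow j$ for some $l$. Both arrows are reflexive, so the two formulations agree.

**Lemma 1.15.** *The element $\kappa(\langle j,r\rangle)$ exists. With $i=\lambda(j)$, it is characterized by*
$$x\le\kappa(\langle j,r\rangle)\iff u_{i,r}(x)\le\kappa(j). \tag{6}$$
*In particular, $\operatorname{Weak}(W,s)$ is semidistributive.*

*Proof.* By (3), the arrays $x$ with $u_{i,r}(x)\le\kappa(j)$ form a lower set closed under joins. This set contains $\langle j,r\rangle_*$ and does not contain $\langle j,r\rangle$. Let $z$ be its greatest element.

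Suppose that $x\ge\langle j,r\rangle_*$ and $x\not\ge\langle j,r\rangle$. Then $j_*\le d_{i,r}(x)$, while $j\not\le d_{i,r}(x)$ by Lemma 1.11. Projecting the first inequality gives $j^\circ\le x^-_{i-1}$, that is, $j\le\widehat{x^-_{i-1}}$. By (1), it follows that $j\not\le u_{i,r}(x)$. Since $j_*\le u_{i,r}(x)$, we get $u_{i,r}(x)\le\kappa(j)$, and so $x\le z$.

Thus $z=\kappa(\langle j,r\rangle)$. By (F1) the lattice is meet-semidistributive, and by Proposition 1.7 it is semidistributive. ∎

Together with (F2), the next statement describes all congruences of $\operatorname{Weak}(W,s)$ in terms of the weak order.

**Proposition 1.16.** *The forcing relations of $\operatorname{Weak}(W,s)$ are as follows.*

1. *$\langle k,q\rangle\searrow\langle j,r\rangle$ if and only if $k\searrow j$ and either $\lambda(k)=\lambda(j)$ and $q=r$, or $\lambda(k)<\lambda(j)$ and $q=1$.*
2. *$\langle k,q\rangle\nearrow\langle j,r\rangle$ if and only if $k\nearrow j$ and either $\lambda(k)=\lambda(j)$ and $q=r$, or $\lambda(k)<\lambda(j)$ and $q=s(\lambda(k))$.*

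*Proof.* Put $i=\lambda(j)$.

**Part 1.** By (6), the relation $\langle k,q\rangle\searrow\langle j,r\rangle$ means that
$$u_{i,r}(\langle k,q\rangle)\not\le\kappa(j)\quad\text{and}\quad u_{i,r}(\langle k,q\rangle_*)\le\kappa(j).$$
By (4) and (5), these two entries differ only in the two listed cases. In both cases they are $k$ and $k_*$.

**Part 2.** Consider any finite semidistributive lattice with an order-reversing involution $x\mapsto\overline x$, and put $\sigma(j)=\overline{\kappa(j)}$. By (F1), $\sigma(j)$ is join-irreducible, with $\sigma(j)_*=\overline{\kappa(j)^*}$ and $\kappa(\sigma(j))=\overline j$. Consequently,
$$k\nearrow j\iff\sigma(k)\searrow\sigma(j). \tag{7}$$

In $W$ we take $\overline w=ww_0$. The root $\beta_j$ is an inversion of $\kappa(j)^*$ but not of $\kappa(j)$, so $\beta_{\sigma(j)}=\beta_j$. In particular, $\sigma(j)$ has level $i$.

In $\operatorname{Weak}(W,s)$ we take the involution of Proposition 1.7. With $r'=s(i)+1-r$, equation (6) gives
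$$\sigma(\langle j,r\rangle)\le x\iff\overline x\le\kappa(\langle j,r\rangle)\iff d_{i,r'}(x)\,\omega_i\le\sigma(j)\,w_0\iff\sigma(j)\le d_{i,r'}(x).$$
The last step takes complements of inversion sets and uses $\sigma(j)\in W_i$. By Lemma 1.11, $\sigma(\langle j,r\rangle)=\langle\sigma(j),r'\rangle$. The claim now follows from Part 1 by applying (7) in both lattices. ∎

*Proof of Theorem 1.14.* Self-duality is Proposition 1.7 and semidistributivity is Lemma 1.15.

Suppose that $\langle k,q\rangle$ forces a different array $\langle j,r\rangle$. By Proposition 1.16, $k$ forces $j$ in $W$. Moreover $k\ne j$, since equal levels imply $q=r$. A forcing cycle in $\operatorname{Weak}(W,s)$ other than a loop would therefore give such a cycle in $W$. There is none, because $W$ is congruence uniform. We conclude by (F2). ∎

In a finite semidistributive lattice, every open interval is contractible or homotopy equivalent to a sphere [McC17]. This dichotomy, found in type $A$ by Lacina [Lac22], therefore holds in $\operatorname{Weak}(W,s)$.

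**Remark 1.17.** Ceballos and Pons allow signatures $s'$ with zeros, and this case reduces to the positive one. For each letter $a$, restrict a tree-inversion set to the letters in $N_a=\{a\}\cup\{c>a:s'(c)>0\}$. The restricted signature is positive except possibly in its first entry, which plays no role.

Their join formula [CP24, Theorem 1.21] uses decreasing paths in which every letter but the last has positive signature. Such a path between two letters of $N_a$ stays in $N_a$. Hence each restriction preserves joins, and by mirror symmetry it preserves meets. The restrictions together determine the tree-inversion set, so the $s'$-weak order is a sublattice of a product of lattices covered by Theorem 1.14. This recovers their semidistributivity and congruence uniformity statements for all signatures.

**Example 1.18.** In a *polygonal* lattice, whenever distinct elements $y$ and $y'$ cover $x$, the interval $[x,y\vee y']$ consists of two chains meeting only at their ends. We show that this can fail in $\operatorname{Weak}(W,s)$.

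Take type $D_4$ with fundamental chamber $\xi_1>\xi_2>\xi_3>|\xi_4|$. Give the simple roots $\xi_2-\xi_3$, $\xi_1-\xi_2$ and $\xi_3\pm\xi_4$ the levels $1$, $2$ and $3$. Let $s=(1,2,1)$, and write arrays as pairs as in Example 1.13. Consider the chambers $d<w<w'<u$ given by
$$\begin{aligned}d&:\ \xi_1>\xi_2>-\xi_3>|\xi_4|,&\qquad w&:\ \xi_2>\xi_1>-\xi_3>|\xi_4|,\\ w'&:\ \xi_2>-\xi_3>-\xi_1>|\xi_4|,& u&:\ \xi_2>-\xi_1>-\xi_3>|\xi_4|.\end{aligned}$$
The first step adds the inversion $\xi_1-\xi_2$ and the last adds $\xi_1-\xi_3$, both of level $2$. The middle step adds $\xi_1+\xi_3$ and $\xi_1\pm\xi_4$, which have level $3$ and define no wall of $d$ or $u$. Thus $(d,w)$, $(w',u)$ and $(d,u)$ are arrays.

The array $(d,w)$ is covered by $(w,w)$, because $w$ covers $d$. It is also covered by $(d,u)$, by (1) and the fact that $\pi_2(u)$ covers $\pi_2(w)$. By (3), the join of these two covers is $(w',u)$.

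The two chambers $v_\pm:\ \xi_2>-\xi_3>\pm\xi_4>|\xi_1|$ lie in $[w,w']$. So the interval from $(d,w)$ to $(w',u)$ contains the three pairwise incomparable arrays $(d,u)$, $(v_+,v_+)$ and $(v_-,v_-)$, and it is not a polygon.

### 1.5. Canonical join representations

Every element of a finite semidistributive lattice has a *canonical join representation*, the irredundant join representation that refines all others. A set of join-irreducibles is such a representation if and only if $j\le\kappa(k)$ for all distinct $j,k$ in the set; see [Bar19] and [RST21, Section 5]. We translate this condition to $W$.

**Definition 1.19.** Two distinct arrays $\langle j,r\rangle$ and $\langle k,q\rangle$ with $r\le q$ are *compatible* if $k\le\kappa(j)$ and
$$\begin{cases}j^\circ\le\kappa(k)&\text{when }\lambda(j)=\lambda(k)\text{ and }r<q,\\ j\le\kappa(k)&\text{otherwise.}\end{cases}$$

**Theorem 1.20.** *The canonical join representations of $\operatorname{Weak}(W,s)$ are the sets of pairwise compatible arrays $\langle j,r\rangle$. Taking the join is therefore a bijection from these sets to $\operatorname{Weak}(W,s)$.*

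*Proof.* Put $l=\lambda(k)$. By (6), we have $\langle j,r\rangle\le\kappa(\langle k,q\rangle)$ if and only if $u_{l,q}(\langle j,r\rangle)\le\kappa(k)$. By (4), this entry is $j^\circ$ when $\lambda(j)=l$ and $r<q$, and it is $\pi_l(j)$ otherwise.

Since $\kappa(k)=\sigma(k)w_0$ with $\sigma(k)\in W_l$, every root of level greater than $l$ is an inversion of $\kappa(k)$. Hence $\pi_l(j)\le\kappa(k)$ is equivalent to $j\le\kappa(k)$.

Exchanging the two arrays and using $r\le q$, we find in the same way that $\langle k,q\rangle\le\kappa(\langle j,r\rangle)$ is equivalent to $k\le\kappa(j)$. ∎

**Corollary 1.21.** *For a fixed group and flag, $|\operatorname{Weak}(W,s)|$ is a polynomial in $s(1),\dots,s(n)$.*

*Proof.* A compatible set uses each $j$ at most once, since $j\not\le\kappa(j)$. Compatibility depends on the indices $r$ only through their relative order within each level. The number of compatible sets is thus a fixed finite sum of products $\prod_i\binom{s(i)}{m_i}$. ∎

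## 2. The $s$-Cambrian lattices

We now lift each congruence of the weak order to the $s$-weak order. Applied to the Cambrian congruences, this gives analogues of the $s$-Tamari lattice in every type. In type $A$, $s$-analogues of Cambrian congruences were introduced in [PP24].

### 2.1. Quotient lattices of the $s$-weak order

For a congruence $\Theta$ of a finite lattice, call an element *$\Theta$-minimal* if it is the least element of its class. These elements are exactly the joins of uncontracted join-irreducibles. They form a subposet isomorphic to the quotient, whose join-irreducibles are the uncontracted ones [FJN95, Rea04].

Let $\Theta$ be a congruence of $W$ and let $U$ be its set of uncontracted join-irreducibles. By Proposition 1.16, the set $\{\langle j,r\rangle:j\in U\}$ satisfies the condition of (F2). It is therefore the uncontracted set of a congruence $\Theta(s)$ of $\operatorname{Weak}(W,s)$.

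**Theorem 2.1.** *An $s$-array is $\Theta(s)$-minimal if and only if all its upper entries are $\Theta$-minimal.*

We first check that projections preserve minimality.

**Lemma 2.2.** *If $w\in W$ is $\Theta$-minimal, then so is $\pi_l(w)$ for every $l$.*

*Proof.* Put $a=\pi_l(w)$ and $z=\omega_lw_0$. For $v\in W_l$, the inversion set of $v\omega_lw_0$ is $\operatorname{inv}(v)\cup\operatorname{inv}(z)$. Hence $v\vee z=v\omega_lw_0$, and $w\le v\vee z$ if and only if $a\le v$.

Suppose that $v\le a$ is congruent to $a$. Then $w\wedge(v\vee z)$ is congruent to $w\wedge(a\vee z)=w$. Minimality of $w$ gives $w\le v\vee z$, so $v=a$. ∎

*Proof of Theorem 2.1.* Suppose that $x$ is $\Theta(s)$-minimal. Then it is a join of arrays $\langle j,r\rangle$ with $j\in U$. By (3) and (4), each upper entry of $x$ is a join of projections of elements of $U$. It is $\Theta$-minimal by Lemma 2.2.

Suppose now that $x$ is not $\Theta(s)$-minimal. Then it covers a congruent array $y$. Choose $g$ minimal such that $g\le x$ and $g\not\le y$. This array is join-irreducible, say $g=\langle k,q\rangle$, and it satisfies $g\wedge y=g_*$ and $g\vee y=x$. Since $g=g\wedge x$ is congruent to $g\wedge y$, it is contracted, and so $k\notin U$.

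Put $l=\lambda(k)$ and $v=u_{l,q}(y)$. From $g_*\le y\le\kappa(g)$, together with (5) and (6), we get $k_*\le v\le\kappa(k)$. Therefore $u_{l,q}(x)=v\vee k$ is strictly above $v$, and it is congruent to $v\vee k_*=v$. This entry is not $\Theta$-minimal. ∎

### 2.2. The $s$-Cambrian lattice is congruence uniform and trim

Fix a reduced word for a Coxeter element $c$. The *$c$-sorting word* of $w$ is the leftmost reduced word for $w$ inside $c\,|\,c\,|\,c\cdots$. The element $w$ is *$c$-sortable* if the sets of letters used in the successive copies of $c$ decrease under inclusion. We use three results of Reading.

- The $c$-sortable elements are the minimal elements of a congruence $\Theta_c$ [Rea07b].
- The map $j\mapsto\beta_j$ is a bijection from the $c$-sortable join-irreducibles to $\Phi^+$ [Rea07a].
- The element $w_0$ is $c$-sortable, and hence so is every prefix of its $c$-sorting word [Rea07a].

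**Definition 2.3.** The *$s$-Cambrian lattice* $\operatorname{Camb}_c(W,s)$ is the subposet of $\operatorname{Weak}(W,s)$ formed by the arrays whose upper entries are all $c$-sortable.

No relation between $c$ and the flag is required. Recall that a finite lattice is *extremal* if its length equals both its number of join-irreducibles and its number of meet-irreducibles. It is *trim* if it is also left modular. Every extremal semidistributive lattice is trim [TW19].

**Theorem 2.4.** *The poset $\operatorname{Camb}_c(W,s)$ is isomorphic to the quotient lattice $\operatorname{Weak}(W,s)/\Theta_c(s)$. It is semidistributive, congruence uniform and trim, of length*
$$\ell=\sum_{\beta\in\Phi^+}s(\lambda(\beta)).$$
*For the standard flag of $\mathfrak S_{n+1}$ and $c=\tau_n\cdots\tau_1$, it is the $s$-Tamari lattice of Ceballos and Pons.*

*Proof.* The first assertion is Theorem 2.1. Congruence uniformity passes to quotients, so the lattice is congruence uniform and semidistributive by Theorem 1.14.

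Its join-irreducibles are the $\langle j,r\rangle$ with $j$ sortable. Since $\lambda(j)=\lambda(\beta_j)$, there are $\ell$ of them. By (F1) there are also $\ell$ meet-irreducibles. The length of a lattice never exceeds its number of join-irreducibles, so it remains to find a chain of length $\ell$.

List the positive roots as $\beta_1,\dots,\beta_N$, in the order in which they become inversions along the $c$-sorting word of $w_0$. Starting from $I=0$, raise $I(\beta_1)$ one unit at a time to its maximum, then raise $I(\beta_2)$, and so on. At each stage, every threshold set is the inversion set of a prefix of the word. So each stage is an $s$-inversion set whose upper entries are projections of sortable elements. These entries are sortable by Lemma 2.2. We obtain a chain of length $\ell$, so the lattice is extremal and hence trim.

For the last assertion, every array has the form $\varphi(I)$. A permutation is $\tau_n\cdots\tau_1$-sortable if and only if it avoids $231$. This means that for $p<q<m$, it has the inversion $(m,q)$ whenever it has $(m,p)$. By Proposition 1.8, this holds for all upper entries of $\varphi(I)$ if and only if $I(m,p)\le I(m,q)$ for all $p<q<m$. This is [CP24, Definition 2.1]. ∎

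By (3), $\operatorname{Camb}_c(W,s)$ is closed under the joins of $\operatorname{Weak}(W,s)$. The $s$-Tamari lattice is also closed under meets [CP24, Theorem 2.2], but this fails for general flags.

**Example 2.5.** Let $W=\mathfrak S_4$, $S_1=\{\tau_2\}$, $S_2=S$, $s=(2,1)$ and $c=\tau_2\tau_1\tau_3$. Consider the arrays with lower entries $(\tau_2,e;4231)$ and $(\tau_2,\tau_2;4312)$. Their upper entries of level $2$ are $4321$ and $4312$, so both lie in $\operatorname{Camb}_c(W,s)$.

Their meet has $d_{2,1}=4231\wedge4312=4123$ and $u_{2,1}=4123\vee1324=4132$. The sorting word of $4132$ is $\tau_2\tau_3\,|\,\tau_2\tau_1$, so this meet is not in $\operatorname{Camb}_c(W,s)$.

## References

[Bar19] E. Barnard. The canonical join complex. *Electron. J. Combin.* 26 (2019).

[BB05] A. Björner and F. Brenti. *Combinatorics of Coxeter Groups.* Springer, 2005.

[BC26] J. Berggren and C. Chenevière. Extended abstract: Canonical join complex and cubical coordinates for all framing lattices. arXiv:2605.15319.

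[CLM04] N. Caspard, C. Le Conte de Poly-Barbut and M. Morvan. Cayley lattices of finite Coxeter groups are bounded. *Adv. Appl. Math.* 33 (2004), 71–94.

[CP23] C. Ceballos and V. Pons. The $s$-weak order and $s$-permutahedra II: The combinatorial complex of pure intervals. arXiv:2309.14261.

[CP24] C. Ceballos and V. Pons. The $s$-weak order and $s$-permutahedra I: combinatorics and lattice structure. *SIAM J. Discrete Math.* 38 (2024), 2855–2895. Numbering as in arXiv:2212.11556.

[Day79] A. Day. Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices. *Canad. J. Math.* 31 (1979), 69–78.

[DP02] B. A. Davey and H. A. Priestley. *Introduction to Lattices and Order.* Second edition, Cambridge University Press, 2002.

[FJN95] R. Freese, J. Ježek and J. B. Nation. *Free Lattices.* American Mathematical Society, 1995.

[GMPTY23] R. S. González D'León, A. H. Morales, E. Philippe, D. Tamayo Jiménez and M. Yip. Realizing the $s$-permutahedron via flow polytopes. arXiv:2307.03474.

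[KM15] M. Kallipoliti and H. Mühle. The $m$-cover posets and their applications. *Adv. Appl. Math.* 69 (2015).

[Lac22] S. Lacina. Poset topology of $s$-weak order via SB-labelings. *J. Comb.* 13 (2022), 357–395.

[McC17] T. McConville. Crosscut-simplicial lattices. *Order* 34 (2017).

[Pon15] V. Pons. A lattice on decreasing trees: the metasylvester lattice. *Proceedings of FPSAC 2015*, 381–392.

[PP24] E. Philippe and V. Pilaud. Geometric realizations of the $s$-weak order and its lattice quotients. arXiv:2405.02092.

[Rea04] N. Reading. Lattice congruences of the weak order. *Order* 21 (2004), 315–344.

[Rea07a] N. Reading. Clusters, Coxeter-sortable elements and noncrossing partitions. *Trans. Amer. Math. Soc.* 359 (2007).

[Rea07b] N. Reading. Sortable elements and Cambrian lattices. *Algebra Universalis* 56 (2007).

[RST21] N. Reading, D. E Speyer and H. Thomas. The fundamental theorem of finite semidistributive lattices. *Selecta Math.* 27 (2021).

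[STW15] C. Stump, H. Thomas and N. Williams. Cataland: why the Fuss? arXiv:1503.00710.

[SW14] L. Santocanale and F. Wehrung. The extended permutohedron on a transitive binary relation. *European J. Combin.* 42 (2014).

[TW19] H. Thomas and N. Williams. Rowmotion in slow motion. *Proc. Lond. Math. Soc.* 119 (2019).

[vBC25] M. von Bell and C. Ceballos. Framing lattices and flow polytopes. arXiv:2512.20575.
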